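\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A Horrocks criterion for all flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector bundle on projective space splits as soon as it splits on a plane. We show that a vector bundle on a flag variety $G/P$, of any type and in any characteristic, splits as soon as it splits on the union of the Schubert surfaces, provided that $G/P$ is not a $\PP^1$-bundle over a smaller flag variety. In the remaining cases we give the exact additional condition. This answers a question of Halic.
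\end{abstract}

\maketitle

\section{Introduction}

A vector bundle \emph{splits} if it is a direct sum of line bundles. On the projective line every vector bundle splits. On $\PP^n$ this is far from true, but Horrocks \cite{Horrocks} showed that the question is decided in dimension two: a vector bundle on $\PP^n$ splits if and only if its restriction to one plane does. The plane can be chosen in advance, and the rank of the bundle plays no role.

Projective space is the simplest flag variety $X=G/P$, and a plane is its Schubert surface. Let $X^{(2)}$ be the reduced union of the Schubert varieties in $X$ of dimension at most two. In \cite{HalicMin}, Halic proved that $X^{(2)}$ detects splitting when $X$ is minuscule, and asked whether there is a similar criterion for the other flag varieties \cite[Section 4]{HalicMin}. His induction needs all multiplicities in the Chevalley formula to equal one. It already fails for the Lagrangian Grassmannian, and he suggested that the Schubert surfaces should in general be thickened. We answer the question for every flag variety, and find that no thickening is needed.

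\begin{theorem}\label{thm:intro}
Let $X=G/P$ be a flag variety over an algebraically closed field of any characteristic. Assume that no projection $G/P\to G/P'$ is a $\PP^1$-bundle. Then a vector bundle on $X$ splits if and only if its restriction to $X^{(2)}$ splits.
\end{theorem}

The assumption holds for every $X\neq\PP^1$ of Picard number one, and then $X^{(2)}$ has at most three components. For the Lagrangian Grassmannian it is a single quadric cone. The theorem is sharp in two ways. No Schubert surface can be left out, and if $X$ is a $\PP^1$-bundle of dimension at least two, then no proper closed subscheme detects splitting. Main Theorem~\ref{thm:main} covers these $\PP^1$-bundles as well, including all complete flag varieties, by adding a condition on finitely many lines.

Several restriction criteria were known beyond the minuscule case, in characteristic zero. Halic reduced the problem on isotropic Grassmannians to a \emph{very general} small isotropic Grassmannian \cite{HalicAmple}, on certain partial flag varieties of type $A$ to a smaller flag variety \cite{HalicFlag}, and on a product of $t$ minuscule varieties to a subvariety of dimension $2t$ \cite{HalicDiv}. Du, Fang and Gao \cite{DFG} gave a criterion that tests \emph{all} planes in suitable varieties of Picard number one. Our test variety is fixed and two-dimensional in every case. For criteria of a different, cohomological kind, see \cite{Ottaviani,MO}.

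The proof rests on a second Chern class criterion, Theorem~\ref{thm:numerical}, which extends a theorem of Elencwajg and Forster \cite{EF} from $\PP^n$ to all flag varieties. Chern class criteria were given by Pan \cite{Pan} for uniform bundles on homogeneous spaces, and recently by Yu \cite{Yu} for bundles on toric varieties that are uniform with a nef ordering. We assume neither uniformity nor an ordering. Instead we keep track of the relative position of the filtrations defined by the different families of lines.

\subsection*{Organization}
Section~\ref{sec:projective} collects what we need about the projective line and recalls the theorem of Elencwajg and Forster. In Section~\ref{sec:flags} we attach to a sheaf on a flag variety its generic filtrations and its defect, and prove two lemmas about the $\PP^1$-fibrations of $G/B$. Section~\ref{sec:main} contains the Chern class criterion and the proof of Main Theorem~\ref{thm:main}, of which Theorem~\ref{thm:intro} is a special case. In Section~\ref{sec:counter} we give counterexamples to three possible strengthenings. Appendix~\ref{app:principal} extends Theorem~\ref{thm:intro} to principal bundles.

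\section{The projective line and projective space}\label{sec:projective}

All sheaves in this paper are coherent. Let $E$ be a torsion-free sheaf on an integral scheme and $V$ its stalk at the generic point, a vector space over the function field. For a subspace $A\subseteq V$ we write $E_A\subseteq E$ for the saturated subsheaf with generic stalk $A$.

Now let $E$ be a vector bundle on the projective line over any field. Then $E\cong\bigoplus_t\cO(a_t)$, and the multiset $(a_1,\dots,a_r)$ is the \emph{splitting type} of $E$. The sum of the summands of degree at least $b$ does not depend on the decomposition. We denote its generic stalk by $V^b$. The \emph{degree} and the \emph{weight} of a subspace $A\subseteq V$ are
\[
d(A):=\deg E_A,\qquad w(A):=\sum_b b\,n_b(A),\qquad\text{where } n_b(A):=\dim\frac{A\cap V^b}{A\cap V^{b+1}}.
\]
If $V^{b_0}=V$, summation by parts gives
\begin{equation}\label{eq:weight}
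w(A)=b_0\dim A+\sum_{b>b_0}\dim(A\cap V^b).
\end{equation}

\begin{lemma}\label{lem:line}
On the projective line the following hold.
\begin{enumerate}
\item We have $d(A)\leq w(A)$. In case of equality, $E_{A\cap V^b}\cong\bigoplus_{c\geq b}\cO(c)^{n_c(A)}$ for every $b$.
\item We have $d(A)+d(A')\leq d(A\cap A')+d(A+A')$.
\item An exact sequence $0\to F'\to F\to F''\to0$ of vector bundles splits if $F\cong F'\oplus F''$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $E_{A\cap V^b}/E_{A\cap V^{b+1}}$ has rank $n_b(A)$ and embeds in a sum of copies of $\cO(b)$. So its degree is at most $b\,n_b(A)$, with equality only if it is $\cO(b)^{n_b(A)}$. Since $\Ext^1(\cO(b),\cO(c))=0$ for $c\geq b$, this proves (1). For (2), the map $E_A\oplus E_{A'}\to E_{A+A'}$ has kernel $E_{A\cap A'}$ and torsion cokernel. For (3), counting dimensions shows that $\Hom(F'',F)\to\Hom(F'',F'')$ is surjective.
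\end{proof}

Next we recall the numerical criterion on projective space. We will not use it, but it is the model for Theorem~\ref{thm:numerical}. See \cite{BR} for a version for reflexive sheaves.

\begin{theorem}[{\cite[Corollary 2.12]{EF}}]\label{thm:EF}
Let $E$ be a vector bundle on $\PP^n_{\mathbb C}$, $n\geq2$, with splitting type $(a_1,\dots,a_r)$ on a general line. Then $c_2(E)\geq\sum_{s<t}a_sa_t$, with equality if and only if $E$ splits.
\end{theorem}

\section{Flag varieties and generic filtrations}\label{sec:flags}

From now on we work over an algebraically closed field $\KK$ of arbitrary characteristic.

\subsection{Flag varieties}\label{subsec:flags}
This subsection fixes notation and lists standard facts, for which we refer to \cite{Brion,BK}.

Let $G$ be a simply connected semisimple group, $B$ a Borel subgroup, and $\Delta$ the set of nodes of the Dynkin diagram. Fix a nonempty set $I\subseteq\Delta$ of \emph{marked} nodes. Let $P\supseteq B$ be the reduced parabolic subgroup whose Levi factor has diagram $\Delta\setminus I$, and put
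\[
X:=G/P,\qquad Y:=G/B.
\]
The projection $q:Y\to X$ is a Zariski locally trivial fibration whose fibres are flag varieties. We write $X^{(d)}$ and $Y^{(d)}$ for the reduced unions of the Schubert varieties of dimension at most $d$, and $o\in Y$ for the base point.

For $i\in\Delta$, the minimal parabolic subgroup $P_i$ gives a Zariski locally trivial $\PP^1$-bundle
\[
\pi_i:Y\to Y_i:=G/P_i.
\]
Its fibre through $o$ is the Schubert line $C_i$. Taking degrees on the $C_i$ identifies $\Pic Y$ with $\ZZ^\Delta$. We write $\omega_i$ for the standard basis and $L_\lambda$ for the line bundle with class $\lambda=\sum\lambda_i\omega_i$. It comes from $X$ if and only if $\lambda_j=0$ for all unmarked $j$. If $j$ is unmarked, then $q$ factors through $\pi_j$. The Schubert lines of $X$ are the curves $q(C_i)\cong C_i$ with $i\in I$.

The Schubert surfaces of $Y$ are
\[
\Sigma_{ij}:=\pi_i^{-1}(\pi_i(C_j)),\qquad i\neq j.
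\]
Each $\Sigma_{ij}$ is a ruled surface with fibre $C_i$ and section $C_j$. On it, $\omega_j$ is numerically a fibre, and $\omega_k$ is numerically trivial for $k\neq i,j$. Hence
\begin{equation}\label{eq:intersections}
\omega_j^2\cdot\Sigma_{ij}=0,\qquad \omega_i\omega_j\cdot\Sigma_{ij}=1,\qquad \omega_i^2\cdot\Sigma_{ij}=:m_{ij}.
\end{equation}
If $i$ is marked, and $j$ is marked or adjacent to $i$, then $q$ maps $\Sigma_{ij}$ birationally onto a Schubert surface of $X$. All Schubert surfaces of $X$ arise in this way, and the other $\Sigma_{ij}$ are contracted. If $j$ is an unmarked neighbour of a marked node $i$, then $m_{ij}>0$, because the ample class $\sum_{k\in I}\omega_k$ of $X$ is numerically $\omega_i$ on $\Sigma_{ij}$.

The opposite Schubert varieties of codimension $d$ form a basis of the Chow group $A^d(X)$, dual to the Schubert varieties of dimension $d$. Effective cycles of complementary dimension intersect nonnegatively. So a class in $A^d(X)$ is effective if and only if it is nonnegative on all Schubert varieties of dimension $d$.

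\begin{definition}
A marked node is \emph{ruled} if it has no unmarked neighbour.
\end{definition}

A marked node is ruled exactly when the projection that removes its mark is a $\PP^1$-bundle. So the assumption of Theorem~\ref{thm:intro} says that $X$ has no ruled node. In characteristic zero these are the flag varieties called $1$-splitting in \cite{HalicAmple}.

\subsection{Generic filtrations and the defect}
Let $E$ be a torsion-free sheaf of rank $r$ on $Y$, with generic stalk $V$. The generic fibre $\Lambda_i$ of $\pi_i$ is a projective line over $\KK(Y_i)$, and $E|_{\Lambda_i}$ is a vector bundle with the same generic stalk $V$. Section~\ref{sec:projective} therefore gives, for each $i\in\Delta$, a decreasing filtration $V_i^\bullet$ of $V$ and two functions $d_i\leq w_i$ on the subspaces of $V$. Note that
\[
d_i(A)=c_1(E_A)\cdot C_i .
\]
We call the $V_i^\bullet$ the \emph{generic filtrations} of $E$, and abbreviate $E_i^a:=E_{V_i^a}$. Thus $E_i^\bullet$ is the relative Harder--Narasimhan filtration for $\pi_i$, a familiar tool in the study of bundles on $\PP^n$ \cite{OSS}.

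A vector bundle $E$ \emph{jumps} on a fibre of $\pi_i$ if its splitting type there differs from its splitting type on $\Lambda_i$.

\begin{lemma}\label{lem:jump}
Let $E$ be a vector bundle on $Y$ with splitting type $(a_t)$ on $\Lambda_i$.
\begin{enumerate}
\item If $E$ has type $(b_t)$ on some fibre of $\pi_i$, then $\sum b_t^2\geq\sum a_t^2$. Equality holds only if $E$ does not jump on this fibre.
\item The union of the fibres on which $E$ does not jump is open. There $E_i^a$ is a subbundle of $E$, and on each such fibre it is the sum of the summands of degree at least $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_+=\max(x,0)$. We have $\sum b_t=\sum a_t$, and semicontinuity of $h^0$ gives
\[
\sum_t(b_t-c)_+\geq\sum_t(a_t-c)_+\qquad\text{for all }c\in\ZZ.
\]
The differences between the two sides add up to $\frac12(\sum b_t^2-\sum a_t^2)$, and they all vanish only if the types agree. This proves (1).

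The types already agree if equality holds for $\min a_t\leq c\leq\max a_t$, which is an open condition. Over this open set, $F=\pi_{i*}(E\otimes L_{-a\omega_i})$ is locally free and commutes with base change, by Grauert's theorem. On each fibre, the image of $\pi_i^*F\otimes L_{a\omega_i}\to E$ is therefore the sum of the summands of degree at least $a$. So this map has constant rank, and its image is a subbundle with generic stalk $V_i^a$.
\end{proof}

A basis $v_1,\dots,v_r$ of $V$ is \emph{adapted} to $V_i^\bullet$ if there are integers $\lambda_i^t$ such that each $V_i^a$ is spanned by the $v_t$ with $\lambda_i^t\geq a$. Any two filtrations have a common adapted basis. Using one for $V_i^\bullet$ and $V_j^\bullet$, we put
\begin{equation}\label{eq:pairing}
p_{ij}:=\sum_t\lambda_i^t\lambda_j^t=\sum_a a\big(w_j(V_i^a)-w_j(V_i^{a+1})\big).
\end{equation}
The second expression shows that $p_{ij}$ does not depend on the basis.

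\begin{definition}
The \emph{defect} of $E$ is the class
\[
\delta(E):=\frac12\sum_{i,j\in\Delta}p_{ij}\,\omega_i\omega_j-\ch_2(E)\in A^2(Y)\otimes\mathbb Q.
\]
The generic filtrations are \emph{compatible} if one basis is adapted to all of them.
\end{definition}

Compatibility is the condition that appears in Klyachko's description of toric vector bundles \cite{Klyachko}. When it holds, each basis vector $v_t$ has a weight $\lambda^t=\sum_i\lambda_i^t\omega_i$, and
\begin{equation}\label{eq:compatible}
\delta(E)=\frac12\sum_t(\lambda^t)^2-\ch_2(E).
\end{equation}

For a torsion-free sheaf $E$ on $X$ we use the generic filtrations of $q^*E$. If $j$ is unmarked, then $q^*E$ is trivial on $\Lambda_j$, so every basis is adapted to $V_j^\bullet$ and $p_{ij}=0$ for all $i$. Hence the same formula defines a class $\delta(E)\in A^2(X)\otimes\mathbb Q$, with $q^*\delta(E)=\delta(q^*E)$.

\begin{example}\label{ex:rankone}
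If $I=\{i\}$ and $E$ has splitting type $(a_t)$ on a general translate of the Schubert line, then $\delta(E)=c_2(E)-\sum_{s<t}a_sa_t\,\omega_i^2$.
\end{example}

\subsection{Two lemmas about the fibrations $\pi_i$}
The first lemma treats sheaves whose generic filtrations are trivial. Its first part is the usual computation of a divisor of jumping lines, as in \cite{Barth}. The last step of the proof, that a bundle which is trivial on all lines is trivial, is known \cite{Pan}. We include an argument valid in every characteristic.

\begin{lemma}\label{lem:trivial}
Let $Q$ be a torsion-free sheaf on $Y$.
\begin{enumerate}
\item If $Q|_{\Lambda_i}$ is trivial, then $c_2(Q)\cdot\Sigma_{ij}\geq0$ for all $j\neq i$.
\item If $Q|_{\Lambda_i}$ is trivial for every $i$ and $c_2(Q)=0$, then $Q$ is a trivial vector bundle outside a closed subset of codimension at least three.
\end{enumerate}
\end{lemma}

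\begin{proof}
(1) Write $\pi=\pi_i$. Since $Q\otimes L_{-\omega_i}$ has no cohomology on $\Lambda_i$, its direct image is zero and
\[
T(Q):=R^1\pi_*(Q\otimes L_{-\omega_i})
\]
is a torsion sheaf. Let $\alpha$ be the first Chern class of the relative tangent bundle, and put $\mu=\alpha/2-\omega_i$. The Grothendieck--Riemann--Roch theorem gives
\[
-\ch T(Q)=\pi_*\Big(\ch(Q)\,e^{\mu}\big(1-\tfrac{\alpha^2}{24}+\cdots\big)\Big).
\]
The classes $c_1(Q)$ and $\mu$ have degree zero on the fibres, so they are pulled back from $Y_i$. So is $\alpha^2$, as on any $\PP^1$-bundle. In degree one we obtain $c_1(T(Q))=\pi_*c_2(Q)$, and therefore
\begin{equation}\label{eq:jumpdivisor}
c_2(Q)\cdot\Sigma_{ij}=c_1(T(Q))\cdot\pi(C_j).
\end{equation}
The first Chern class of a torsion sheaf is effective, so this number is nonnegative.

(2) Let $R$ be the double dual of $Q$. It agrees with $Q$ on every $\Lambda_i$, so $c_2(R)$ is effective by (1). The difference $c_2(Q)-c_2(R)$ is the effective codimension-two cycle of $R/Q$. Hence $c_2(R)=0$, and $R=Q$ outside codimension three. It remains to show that $R$ is a trivial bundle.

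Fix $i$. The curves $\pi_i(C_j)$ are all the Schubert lines of $Y_i$, so by \eqref{eq:jumpdivisor} the support of $T(R)$ has codimension at least two. As $R$ is reflexive, the locus $Z$ where it is not locally free has codimension at least three. Over the complement of $\pi_i(Z)\cup\operatorname{Supp}T(R)$, the restriction of $R$ to any fibre has degree zero and satisfies $H^1(R(-1))=0$, so it is trivial. Thus $R\cong\pi_i^*N_i$ outside codimension two, where $N_i$ is the double dual of $\pi_{i*}R$. Both sheaves are reflexive, so
\[
R\cong\pi_i^*N_i\qquad\text{on }Y,\text{ for every }i.
\]
It follows that the preimage of $Z$ in $G$ is stable under right multiplication by every $P_i$. These subgroups generate $G$, so $Z$ is empty.

Finally, choose a reduced word $(i_1,\dots,i_n)$ for the longest element of the Weyl group. Starting from $f_0:Z_0=\{o\}\to Y$, let $Z_k=Z_{k-1}\times_{Y_{i_k}}Y$, with second projection $f_k:Z_k\to Y$. Since $R$ comes from $Y_{i_k}$, the bundle $f_k^*R$ is the pullback of $f_{k-1}^*R$. So $f_n^*R$ is trivial. But $f_n$ is the Bott--Samelson resolution, which is projective and birational. Hence $R\cong f_{n*}f_n^*R$ is trivial.
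\end{proof}

The second lemma says that extensions of line bundles are detected on the generic fibres.

\begin{lemma}\label{lem:extension}
Let $U\subseteq Y$ be an open set whose complement has codimension at least three. For every $\lambda$, the restriction map
\[
H^1(U,L_\lambda)\to\bigoplus_{i\in\Delta}H^1(\Lambda_i,L_\lambda)
\]
is injective.
\end{lemma}

\begin{proof}
The points of $\Lambda_i$ have codimension at most one in $Y$, so they lie in $U$. By the depth criterion for local cohomology, $H^1(U,L_\lambda)=H^1(Y,L_\lambda)$. If all $\lambda_i\geq0$, this group is zero by Kempf's vanishing theorem. Otherwise choose $i$ with $\lambda_i<0$. Then $\pi_{i*}L_\lambda=0$, so $H^1(Y,L_\lambda)=H^0(Y_i,R^1\pi_{i*}L_\lambda)$. The sheaf $R^1\pi_{i*}L_\lambda$ is locally free, so its sections inject into its generic stalk $H^1(\Lambda_i,L_\lambda)$.
\end{proof}

\section{Splitting on flag varieties}\label{sec:main}

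\subsection{The main result and its consequences}
A vector bundle $E$ on $X$ \emph{jumps at} a marked node $i$ if $q^*E$ jumps on $C_i$. Equivalently, its splitting type on the Schubert line $q(C_i)$ differs from its splitting type on a general translate of that line.

\begin{maintheorem}\label{thm:main}
Let $X$ be any flag variety over $\KK$. A vector bundle $E$ on $X$ splits if and only if
\begin{itemize}
\item $E$ splits on $X^{(2)}$, and
\item $E$ does not jump at any ruled node.
\end{itemize}
\end{maintheorem}

The summands on $X^{(2)}$ are not required to extend to $X$. When there is no ruled node, the second condition is empty and we obtain Theorem~\ref{thm:intro}. For small Picard number the surfaces can be tested one at a time.

\begin{corollary}\label{cor:separately}
Assume that $X$ has no ruled node and Picard number at most two. Then a vector bundle on $X$ splits if and only if it splits on each Schubert surface.
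\end{corollary}

We prove this at the end of the section.

\begin{example}
We describe the test surfaces in three cases.
\begin{enumerate}
\item If $I=\{i\}$, there is one Schubert surface for each neighbour $j$ of $i$. It is the cone over a rational normal curve of degree $m_{ij}\leq3$. So on every isotropic Grassmannian of Picard number one, and on every exceptional Grassmannian, splitting is decided on at most three planes or cones.
\item For the Lagrangian Grassmannian of $\KK^{2n}$, $n\geq2$, fix isotropic subspaces $F_{n-2}\subset F_n$ of the indicated dimensions. A vector bundle splits if and only if it splits on the quadric cone
\[
\{F\mid F_{n-2}\subset F,\ \dim(F\cap F_n)\geq n-1\}.
\]
The criterion of \cite{HalicAmple} required a very general quadric threefold.
\item On $\PP^{n_1}\times\cdots\times\PP^{n_t}$ with all $n_k\geq2$, the test variety is a union of $t$ planes and $\binom t2$ smooth quadric surfaces.
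\end{enumerate}
\end{example}

\subsection{Structure of the proof}
The main tool is the following numerical criterion. We prove it first, and then explain how it will be applied.

\begin{theorem}\label{thm:numerical}
Let $E$ be a torsion-free sheaf on a flag variety $X$.
\begin{enumerate}
\item We have $\delta(E)\cdot S\geq0$ for every Schubert surface $S$.
\item If $E$ is reflexive, then $E$ splits if and only if $\delta(E)=0$ and the generic filtrations of $E$ are compatible.
\end{enumerate}
\end{theorem}

If $X$ has Picard number at most two, compatibility is automatic. By Example~\ref{ex:rankone}, the case $X=\PP^n$ gives back Theorem~\ref{thm:EF}.

\begin{proof}
We may assume $X=Y$. Indeed, $q^*$ preserves torsion-free and reflexive sheaves, and (1) descends by the projection formula. If $q^*E$ splits, then its summands have degree zero on $\Lambda_j$ for unmarked $j$. So they come from $X$, and $E=q_*q^*E$ splits.

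\smallskip
\emph{Step 1. A formula for the defect.}
Fix $i\neq j$, and put
\[
Q_a:=(E_i^a/E_i^{a+1})\otimes L_{-a\omega_i},\qquad e(a):=w_j(V_i^a)-d_j(V_i^a).
\]
The sheaf $Q_a$ is torsion-free and trivial on $\Lambda_i$. Let $r_a$ be its rank. On $\Sigma_{ij}$ the class $c_1(Q_a)$ is numerically $k_a\omega_j$, where $k_a=d_j(V_i^a)-d_j(V_i^{a+1})$. By \eqref{eq:intersections} and additivity of the Chern character,
\[
\ch_2(E)\cdot\Sigma_{ij}=\sum_a\Big(\tfrac12r_aa^2m_{ij}+ak_a-c_2(Q_a)\cdot\Sigma_{ij}\Big).
\]
On the other hand,
\begin{equation}\label{eq:defectsurface}
\delta(E)\cdot\Sigma_{ij}=\tfrac12p_{ii}m_{ij}+p_{ij}-\ch_2(E)\cdot\Sigma_{ij},
\end{equation}
and $p_{ii}=\sum r_aa^2$. Since $e(a)=0$ for $|a|$ large, \eqref{eq:pairing} gives
\[
p_{ij}-\sum_aak_a=\sum_aa\big(e(a)-e(a+1)\big)=\sum_ae(a).
\]
We conclude that
\begin{equation}\label{eq:key}
\delta(E)\cdot\Sigma_{ij}=\sum_ac_2(Q_a)\cdot\Sigma_{ij}+\sum_a\big(w_j(V_i^a)-d_j(V_i^a)\big).
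\end{equation}
Every term on the right is nonnegative, by Lemmas~\ref{lem:trivial}(1) and~\ref{lem:line}(1). This proves (1).

If $E=\bigoplus L_{\lambda^t}$, then the filtrations are compatible and $\delta(E)=0$ by \eqref{eq:compatible}. For the converse, assume from now on that $E$ is reflexive, that $\delta(E)=0$, and that $v_1,\dots,v_r$ is a common adapted basis with weights $\lambda^1,\dots,\lambda^r$.

\smallskip
\emph{Step 2. A filtration with the expected first Chern classes.}
Call a subspace $A\subseteq V$ \emph{tight} if it is spanned by some of the $v_t$ and $d_j(A)=w_j(A)$ for all $j$. Every $V_i^a$ is tight: for $j=i$ the equality holds by definition, and for $j\neq i$ it follows from \eqref{eq:key}.

If $A$ is spanned by basis vectors, then $w_j(A)=\sum_{v_t\in A}\lambda_j^t$. So for tight $A$ and $A'$, Lemma~\ref{lem:line} gives
\begin{align*}
w_j(A)+w_j(A')&\leq d_j(A\cap A')+d_j(A+A')\\
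&\leq w_j(A\cap A')+w_j(A+A')=w_j(A)+w_j(A').
\end{align*}
Hence intersections and sums of tight subspaces are tight.

Let $\mu^1,\dots,\mu^s$ be the distinct weights in decreasing lexicographic order, and let $r_u$ now denote the multiplicity of $\mu^u$. Put
\[
A_u:=\sum_{k\leq u}\ \bigcap_{i\in\Delta}V_i^{\mu_i^k}.
\]
This subspace is tight, and it is spanned by the $v_t$ of weights $\mu^1,\dots,\mu^u$. So $A_0=0$ and $A_s=V$, and the torsion-free sheaf $F_u:=E_{A_u}/E_{A_{u-1}}$ has rank $r_u$ and first Chern class $r_u\mu^u$.

\smallskip
\emph{Step 3. The filtration splits on each $\Lambda_i$.}
Put $b=\mu_i^u$. By Lemma~\ref{lem:line}(1), the restriction of $E_{A_u\cap V_i^b}$ to $\Lambda_i$ is a sum of line bundles of degree at least $b$. It maps generically onto $F_u$, so every summand of $F_u|_{\Lambda_i}$ has degree at least $b$. The total degree is $r_ub$, and thus
\begin{equation}\label{eq:graded}
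F_u|_{\Lambda_i}\cong\cO(\mu_i^u)^{r_u}.
\end{equation}
The same lemma gives $E_{A_u}|_{\Lambda_i}\cong\bigoplus_{k\leq u}\cO(\mu_i^k)^{r_k}$ for all $u$. By Lemma~\ref{lem:line}(3), the sequence
\begin{equation}\label{eq:sequence}
0\to E_{A_{u-1}}\to E_{A_u}\to F_u\to0
\end{equation}
splits on $\Lambda_i$.

\smallskip
\emph{Step 4. The sheaf $E$ splits.}
Let $F_u':=F_u\otimes L_{-\mu^u}$. It has $c_1(F_u')=0$, so \eqref{eq:compatible} becomes
\[
0=\delta(E)=\sum_uc_2(F_u').
\]
By \eqref{eq:graded}, each $F_u'$ is trivial on every $\Lambda_i$. Lemma~\ref{lem:trivial}(1) shows that each $c_2(F_u')$ is effective, and hence zero. By Lemma~\ref{lem:trivial}(2) there is an open set $U$, with complement of codimension at least three, on which $F_u\cong L_{\mu^u}^{\oplus r_u}$ for all $u$.

Suppose that $E_{A_{u-1}}|_U\cong\bigoplus_{k<u}L_{\mu^k}^{\oplus r_k}$. Then the class of \eqref{eq:sequence} on $U$ lies in a direct sum of groups $H^1(U,L_\lambda)$. It vanishes by Step 3 and Lemma~\ref{lem:extension}. By induction, $E$ is isomorphic to $\bigoplus_uL_{\mu^u}^{\oplus r_u}$ on $U$. Both sheaves are reflexive, so they are isomorphic on $Y$.
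\end{proof}

Theorem~\ref{thm:numerical} concerns the generic point of $Y$, whereas the Main Theorem only gives information on the fixed subvariety $Y^{(2)}$. We pass from one to the other in three claims.
\begin{itemize}
\item Claim~\ref{claim:nojump} shows that $E$ jumps on no Schubert line. So each generic filtration consists of subbundles near $Y^{(1)}$.
\item Claim~\ref{claim:intersections} shows that the intersections of these subbundles do not jump in dimension along $Y^{(1)}$.
\item Claim~\ref{claim:basis} lifts a basis of the fibre at $o$ to a common adapted basis.
\end{itemize}

\subsection{Proof of the main theorem}
A split bundle clearly satisfies both conditions of Main Theorem~\ref{thm:main}. Conversely, take a bundle on $X$ that satisfies them, and denote its pullback to $Y$ by $E$. Since $q(Y^{(2)})\subseteq X^{(2)}$, we can write
\[
E|_{Y^{(2)}}=M_1\oplus\cdots\oplus M_r
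\]
with line bundles $M_t$. Put $\lambda_i^t:=\deg M_t|_{C_i}$ and $\lambda^t:=\sum_i\lambda_i^t\omega_i$. On the ruled surface $\Sigma_{ij}$, the bundles $M_t$ and $L_{\lambda^t}$ have the same degrees on a fibre and on a section, so they are numerically equivalent. Therefore
\begin{equation}\label{eq:chsurface}
\ch_2(E)\cdot\Sigma_{ij}=\frac12\sum_t(\lambda^t)^2\cdot\Sigma_{ij}=\frac12m_{ij}\sum_t(\lambda_i^t)^2+\sum_t\lambda_i^t\lambda_j^t .
\end{equation}

\begin{claim}\label{claim:nojump}
The bundle $E$ does not jump on $C_i$, for any $i\in\Delta$.
\end{claim}

\begin{proof}
If $i$ is unmarked, then $E$ is trivial on all fibres of $\pi_i$. If $i$ is ruled, the claim is our assumption. Otherwise $i$ is marked and has an unmarked neighbour $j$. Then $p_{ij}=0$, all $\lambda_j^t$ are zero, and $m_{ij}>0$. By Theorem~\ref{thm:numerical}(1), \eqref{eq:defectsurface} and \eqref{eq:chsurface},
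\[
0\leq\delta(E)\cdot\Sigma_{ij}=\frac12m_{ij}\Big(p_{ii}-\sum_t(\lambda_i^t)^2\Big).
\]
Now apply Lemma~\ref{lem:jump}(1).
\end{proof}

For $J\subseteq\{1,\dots,r\}$, we say that a subspace $A\subseteq V$ has \emph{type $J$} if $E_A$ is a subbundle of $E$ on a neighbourhood of $Y^{(1)}$, with fibre $\bigoplus_{t\in J}M_t(y)$ at every $y\in Y^{(1)}$. Put
\[
J_j^b:=\{t\mid\lambda_j^t\geq b\}.
\]
A fibre of $\pi_j$ that meets $Y^{(1)}$ is either $C_j$ or a fibre of some $\Sigma_{jk}$. So it lies in $Y^{(2)}$, and $M_t$ has degree $\lambda_j^t$ on it. By Claim~\ref{claim:nojump}, $E$ does not jump on this fibre. Lemma~\ref{lem:jump}(2) now shows that $V_j^b$ has type $J_j^b$.

\begin{claim}\label{claim:intersections}
If $A$ has type $J$, then $A\cap V_j^b$ has type $J\cap J_j^b$, for all $j$ and $b$.
\end{claim}

\begin{proof}
Near $Y^{(1)}$ we have a map of vector bundles
\[
\varphi_b:E_A\to E/E_j^b.
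\]
Its kernel at the generic point is $A\cap V_j^b$, and its kernel at any point of $Y^{(1)}$ has dimension $|J\cap J_j^b|$. By semicontinuity,
\begin{equation}\label{eq:semicontinuity}
\dim(A\cap V_j^b)\leq|J\cap J_j^b|.
\end{equation}
Take $b_0$ sufficiently negative. Then \eqref{eq:weight} and Lemma~\ref{lem:line}(1) give
\[
w_j(A)\leq b_0|J|+\sum_{b>b_0}|J\cap J_j^b|=\sum_{t\in J}\lambda_j^t=\deg E_A|_{C_j}=d_j(A)\leq w_j(A).
\]
So \eqref{eq:semicontinuity} is an equality for every $b$. This means that $\varphi_b$ attains its generic rank along $Y^{(1)}$, and hence has constant rank on a neighbourhood. There its kernel $E_{A\cap V_j^b}$ is a subbundle with the required fibres.
\end{proof}

\begin{claim}\label{claim:basis}
The generic filtrations have a common adapted basis with weights $\lambda^1,\dots,\lambda^r$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:intersections}, the subspace $B_t:=\bigcap_jV_j^{\lambda_j^t}$ has type $\bigcap_jJ_j^{\lambda_j^t}$, and this set contains $t$. So there is a germ $v_t$ of a section of $E_{B_t}$ at $o$ whose value spans $M_t(o)$. By Nakayama's lemma, $v_1,\dots,v_r$ is a basis of the stalk of $E$ at $o$, and hence of $V$. The vectors $v_t$ with $t\in J_j^b$ lie in $V_j^b$, which has dimension $|J_j^b|$. So they span it.
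\end{proof}

By Claim~\ref{claim:basis} we may use \eqref{eq:compatible}. Together with \eqref{eq:chsurface} it gives $\delta(E)\cdot\Sigma_{ij}=0$ for all $i\neq j$. So the original bundle on $X$ has compatible generic filtrations and zero defect, and it splits by Theorem~\ref{thm:numerical}(2). This proves Main Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:separately}]
Let $E$ be the pullback to $Y$ of a bundle that splits on each Schubert surface of $X$. Then $E$ splits on each $\Sigma_{ij}$. The proof of Claim~\ref{claim:nojump} uses one surface at a time, so $E$ jumps on no $C_i$. After twisting by a line bundle from $X$, we may assume that all entries of the splitting types on the $C_i$ are nonnegative.

Fix $i\neq j$, write $E|_{\Sigma_{ij}}=\bigoplus M_t$, and let $\lambda_i^t,\lambda_j^t$ be the degrees of $M_t$ on $C_i,C_j$. Then $p_{ii}=\sum(\lambda_i^t)^2$. Lemma~\ref{lem:jump}(2) describes the fibres of $E_i^a$ and $E_j^b$ at $o$, so semicontinuity gives
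\[
p_{ij}=\sum_{a,b\geq1}\dim(V_i^a\cap V_j^b)\leq\sum_{a,b\geq1}\big|\{t\mid\lambda_i^t\geq a,\ \lambda_j^t\geq b\}\big|=\sum_t\lambda_i^t\lambda_j^t.
\]
By \eqref{eq:defectsurface} and \eqref{eq:chsurface} we get $\delta(E)\cdot\Sigma_{ij}\leq0$. Hence $\delta(E)=0$ by Theorem~\ref{thm:numerical}(1). As at most two nodes are marked, the generic filtrations are compatible, and Theorem~\ref{thm:numerical}(2) applies.
\end{proof}

\section{Counterexamples to stronger statements}\label{sec:counter}

We now show that the condition at the ruled nodes cannot be dropped, that every Schubert surface is needed, and that Corollary~\ref{cor:separately} fails for Picard number three.

\subsection{Counterexample at a ruled node}
Here no enlargement or thickening of $X^{(2)}$ helps, short of $X$ itself.

\begin{prop}
Assume that $X$ has a ruled node and $\dim X\geq2$. For every closed subscheme $Z\neq X$ there is a vector bundle of rank two that splits on $Z$ but not on $X$.
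\end{prop}

\begin{proof}
Let $\pi:X\to X'$ be the $\PP^1$-bundle given by the ruled node $i$, and put $L=L_{-2\omega_i}$. Then $N=R^1\pi_*L$ is a line bundle on $X'$. The sheaf $N'=R^1\pi_*(L|_Z)$ is torsion, because $Z$ meets a general fibre in a finite scheme. So the kernel of $N\to N'$ is nonzero.

Let $D$ be a sufficiently high power of an ample line bundle on $X'$. Then $N\otimes D$ is ample and has a nonzero section $\xi$ that maps to zero in $N'\otimes D$. By the Leray spectral sequence and Serre vanishing,
\[
H^1(X,L\otimes\pi^*D)=H^0(N\otimes D),\qquad H^1(Z,L\otimes\pi^*D)=H^0(N'\otimes D).
\]
So $\xi$ defines an extension $0\to L\otimes\pi^*D\to E\to\cO_X\to0$ that splits on $Z$. The bundle $E$ has type $(-1,-1)$ on the fibres where $\xi\neq0$, and type $(0,-2)$ on the fibres where $\xi=0$. Both kinds occur, since $\dim X'\geq1$. Hence $E$ does not split.
\end{proof}

\subsection{Counterexample with one surface omitted}
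The bundles here come from the Serre construction.

\begin{prop}
Let $S$ be a Schubert surface of a flag variety $X$. Let $Z$ be a closed subscheme supported on a union of Schubert varieties that do not contain $S$. Then some vector bundle splits on $Z$ but not on $X$.
\end{prop}

\begin{proof}
We may enlarge $Z$ so that it contains $X^{(1)}$. Let $W$ be the opposite Schubert variety dual to $S$. It is Cohen--Macaulay of codimension two, and it only meets those Schubert varieties that contain $S$ \cite{Brion,BK}. So $W\cap Z=\emptyset$.

Choose an ample line bundle $L$ such that $H^2(X,L)=0$, $H^1(Z,L)=0$, and $\mathcal{E}xt^1(\mathcal I_W,L)$ is generated by global sections $\xi_1,\dots,\xi_N$. By the first vanishing these sections lift to $\Ext^1(\mathcal I_W,L)$, and they define an extension
\[
0\to L^{\oplus N}\to E\to\mathcal I_W\to0 .
\]
Locally $\mathcal I_W$, and hence $E$, has projective dimension at most one. By the choice of the $\xi_k$ we have $\mathcal{E}xt^1(E,L)=0$, so $E$ is locally free. The second vanishing gives $E|_Z\cong(L^{\oplus N}\oplus\cO)|_Z$.

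Suppose that $E$ splits. A line bundle on $X$ is determined by its restriction to $X^{(1)}$. So the Krull--Schmidt theorem on the connected projective curve $X^{(1)}$ forces $E\cong L^{\oplus N}\oplus\cO$. This contradicts $\ch_2(E)=\ch_2(L^{\oplus N})-[W]$.
\end{proof}

Together with Theorem~\ref{thm:intro}, this shows that when $X$ has no ruled node, a union of Schubert varieties detects splitting if and only if it contains $X^{(2)}$.

\subsection{Counterexample in Picard number three}
Let $X=\PP^2\times\PP^2\times\PP^2$. Write $(x_k:y_k:z_k)$ for the coordinates on the $k$-th factor and $H_k$ for the pullback of $\cO(1)$ from it. Take $(1:1:1)$ as the base point of each factor. Let $\Theta\subset\PP(\KK^3)$ be the union of the three coordinate lines, and choose $g_1,g_2,g_3\in GL_3$ such that the three triangles $g_k^{-1}\Theta$ have no common point. Define
\[
\varphi_k:=\operatorname{diag}(x_k,y_k,z_k)\,g_k:\cO^{\oplus3}\to H_k^{\oplus3}.
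\]
At every point of $X$ the projectivized kernel of $\varphi_k$ lies in $g_k^{-1}\Theta$. So $(\varphi_1,\varphi_2,\varphi_3)$ is injective on all fibres, and its cokernel is a vector bundle $E$ of rank six:
\begin{equation}\label{eq:example}
0\to\cO^{\oplus3}\to H_1^{\oplus3}\oplus H_2^{\oplus3}\oplus H_3^{\oplus3}\to E\to0.
\end{equation}

\begin{claim}
The bundle $E$ splits on each Schubert surface, but not on $X$.
\end{claim}

\begin{proof}
Each Schubert surface projects to the base point in at least one factor, say the third. There $\varphi_3$ is invertible, so $E\cong H_1^{\oplus3}\oplus H_2^{\oplus3}$ on the surface. If $E$ split on $X$, then \eqref{eq:example} would split, because line bundles on $X$ have no first cohomology. This is impossible, as $\Hom(H_k,\cO)=0$.
\end{proof}

So in the Main Theorem the splitting must hold on the union $X^{(2)}$, and not only on its components. The proof of Corollary~\ref{cor:separately} still gives $\delta(E)=0$ for this bundle. Hence compatibility cannot be removed from Theorem~\ref{thm:numerical} either.

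\appendix

\section{Principal bundles}\label{app:principal}

Let $H$ be a connected reductive group. A principal $H$-bundle \emph{splits} if its structure group reduces to a maximal torus.

\begin{corollary}\label{cor:principal}
Assume that $X$ has no ruled node. Then a principal $H$-bundle on $X$ splits if and only if it splits on $X^{(2)}$.
\end{corollary}

Choose a closed embedding $H\subseteq GL_r$. If a principal bundle splits on $X^{(2)}$, so does the associated vector bundle. Corollary~\ref{cor:principal} therefore follows from Theorem~\ref{thm:intro} and the next lemma. For $\PP^n$ and the adjoint representation, such a statement appears in \cite[Proposition 1]{BCT}. The proof below is an equivariant lifting argument of the kind used in \cite{BH}.

\begin{lemma}
Let $\mathcal P$ be a principal $H$-bundle on a flag variety $X$. If the associated vector bundle of rank $r$ splits, then $\mathcal P$ splits.
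\end{lemma}

\begin{proof}
Let $T=\mathbb G_m^I$, and let $\hat X\to X$ be the $T$-torsor given by the line bundles $L_{\omega_i}$, $i\in I$. Its ring of functions $R=\bigoplus_\lambda H^0(X,L_\lambda)$ is graded by $\ZZ_{\geq0}^I$, with $R_0=\KK$. By assumption, the $GL_r$-bundle associated to $\mathcal P$ is induced from $\hat X$ by a homomorphism $\rho:T\to GL_r$. Its reduction $\mathcal P$ corresponds to a morphism
\[
s:\hat X\to GL_r/H,\qquad s(xt)=\rho(t)^{-1}s(x).
\]
As $H$ is reductive, $GL_r/H$ is affine \cite{Richardson}. So $s$ is given by a graded homomorphism $\KK[GL_r/H]\to R$. Composing with $R\to R_0$ gives a $T$-fixed point of $GL_r/H$. After conjugating $\rho$ and translating $s$, we may assume that this point is the identity coset. Then $\rho(T)\subseteq H$.

Grade $\KK[GL_r]$ by the conjugation action of $T$, so that the smooth morphism $GL_r\to GL_r/H$ is equivariant. Let $\mathfrak a_n\subset R$ be the ideal spanned by the $R_\lambda$ with $\sum\lambda_i>n$. We construct compatible graded homomorphisms of $\KK[GL_r/H]$-algebras
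\[
u_n:\KK[GL_r]\to R/\mathfrak a_n,
\]
starting with evaluation at the identity for $n=0$. The ideal $\mathfrak a_{n-1}/\mathfrak a_n$ has square zero. So by smoothness $u_{n-1}$ lifts to an algebra homomorphism $\psi$, which need not be graded. For homogeneous $f$, let $u_n(f)$ be the component of $\psi(f)$ of degree $\deg f$. Then $\psi(f)-u_n(f)$ lies in $\mathfrak a_{n-1}/\mathfrak a_n$ and has no component of degree $\deg f$. Comparing components in $\psi(ff')=\psi(f)\psi(f')$ shows that $u_n$ is multiplicative. It is the required graded lift.

For homogeneous $f$ the values $u_n(f)$ stabilize, so the $u_n$ define a graded homomorphism $\KK[GL_r]\to R$. This is a morphism $u:\hat X\to GL_r$ with
\[
u(xt)=\rho(t)^{-1}u(x)\rho(t),\qquad u(x)H=s(x).
\]
The map $[x,h]\mapsto[x,u(x)h]$ is an isomorphism from $\hat X\times^TH$ to $\mathcal P$. Since $\rho(T)$ lies in a maximal torus of $H$, the bundle $\mathcal P$ splits.
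\end{proof}

\end{document}
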